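\documentclass[11pt, a4paper]{article}
\usepackage{enumerate}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NP}{\mathsf{NP}}

\title{A Rice-like theorem for polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which isomorphism-invariant properties of a finite structure can be decided in polynomial time when the structure is given by Boolean circuits. For graphs and all relational structures, every property that is non-trivial on structures with short descriptions is $\NP$-hard under randomized reductions, and under deterministic reductions if it is monotone. This answers a question of Galperin and Wigderson. Assuming the non-uniform exponential time hypothesis, we characterize the decidable properties: they must be constant on the compressible structures of each order. This Rice-like theorem extends to structures with one unary function, hence to finite dynamical systems. For non-uniform algorithms it fails in every other signature.
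\end{abstract}

\section{Introduction}
By Rice's theorem \cite{Rice53}, a program does not allow one to decide anything non-trivial about the partial function that it computes. More can be decided when all programs halt. Hoyrup \cite{Hoyrup15} showed that the properties decidable from a primitive recursive index are built from two ingredients: the values of the function on finitely many inputs, and the compressibility of its finite parts. The second ingredient goes back to Friedberg \cite{Friedberg58}, see also \cite{HoyrupRojas15}. In that setting the program is worth no more than an oracle together with a bound on its size.

The corresponding question for circuits and polynomial time is much less understood. Barak et al.\ \cite{BGI12} conjectured that here too the circuit can be replaced by an oracle and its size. This is known as the Black-Box Hypothesis. They showed that its extension to promise problems is false if one-way functions exist. Impagliazzo et al.\ \cite{IKKMR17} proved that a counterexample would give a non-trivial satisfiability algorithm if it is symmetric, or highly sensitive at a function with small circuits.

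We consider circuits that describe a finite structure, for instance the adjacency matrix of an exponentially large graph, and properties that are invariant under isomorphism. This model was introduced by Galperin and Wigderson \cite{GW83}. They proved $\NP$-hardness for a large class of graph properties, found no non-trivial property decidable in polynomial time, and left open whether all non-trivial properties are hard. General lower bounds have since been obtained in two situations. The first is when the property only depends on the number of inputs accepted by the circuit \cite{BS00,HR00,HT04}, which is the case of one unary relation. The second is when the property is definable in a logic: first-order properties of finite dynamical systems \cite{GGPT21}, and monadic second-order properties of graphs with infinitely many models and countermodels of bounded clique-width \cite{GGGOPT23}.

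We prove a lower bound that needs no definability assumption. Every property of relational structures that separates structures with short descriptions is $\NP$-hard under randomized reductions (Theorem \ref{thm_hard}). We then give an analog of Hoyrup's characterization, under the non-uniform exponential time hypothesis (Theorem \ref{thm_main}). Of his two ingredients, the first is destroyed by invariance and only compressibility remains. In particular the Black-Box Hypothesis holds for these properties. We also find the exact range of this Rice-like theorem: it holds with one unary function, and fails with two unary functions or with a function of higher arity.

The idea of planting a unique satisfying assignment at a place where the property is sensitive comes from \cite{BS00,IKKMR17}. Graph properties are known to have high sensitivity \cite{Turan84}, but possibly only at graphs with no short description, which is of no use in a reduction. Our main step avoids this difficulty and needs only one sensitive vertex. From a formula we build two structures that are separated by the property if the formula has no solution, and \emph{isomorphic} if it has exactly one.

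\paragraph{Notations.}
Let $[N]=\{0,\ldots,N-1\}$, whose elements are written with $n=\lceil\log_2 N\rceil$ bits. A signature is a finite set of relation and function symbols of positive arities. Constants are excluded, as a constant $c$ gives easy properties such as $R(c)$. A structure of order $N\geq 2$ has universe $[N]$. A \emph{description} $C$ of it consists of $N$ in binary and of one Boolean circuit computing each relation and function, a value outside $[N]$ being read as $0$. Its length in bits is $|C|\geq n$.

A \emph{property} is a map $\Pi$ from the structures of some signature to $\{0,1\}$ that takes the same value on isomorphic structures. We also allow properties that are defined on simple undirected graphs only, the circuit being read on the pairs $x<y$. All our constructions on relational structures turn graphs into graphs, so this case needs no separate treatment. A \emph{solution} of a circuit $\varphi$ is an input that it accepts.

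\section{The result}
We say that a property $\Pi$ is \emph{feasible} if $\Pi(A)$ can be computed in polynomial time from any description of $A$. It is \emph{non-uniformly feasible} if this can be done by circuits of polynomial size. As in \cite{Hoyrup15}, the feasible properties are described using a notion of complexity that comes from the programming language.

\begin{definition}
The complexity $K(A)$ of a structure $A$ is the minimal length of a description of $A$. A property $\Pi$ is \defin{degenerate} if
\begin{enumerate}[(i)]
\item $\Pi(A)$ is computable in time $N^{O(1)}$ from the tables of a structure $A$ of order $N$,
\item for some $\epsilon>0$ and all large $N$, $\Pi$ takes a single value $p_N$ on the structures $A$ of order $N$ with $K(A)\leq N^\epsilon$,
\item $p_N$ is computable from $N$ in time $(\log N)^{O(1)}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop_deg}
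Degenerate properties are feasible. They can even be decided in time $s^{O(1)}$ given $N$, an oracle for $A$ and a bound $s\geq K(A)$.
\end{proposition}
\begin{proof}
We may take $\epsilon$ rational. If $N$ is large and $s\leq N^\epsilon$, output $p_N$. Otherwise $N$ is polynomially bounded in $s$, so we can write down the tables of $A$ and use (i).
\end{proof}

The same idea shows that being non-constant is not enough to make a property hard. A related example, first-order and based on a complexity assumption, appears in \cite{GGGOPT23}.

\begin{proposition}\label{prop_random}
Some graph property is non-constant at every large order and non-uniformly feasible. It is therefore not $\NP$-hard, unless $\NP\subseteq\mathsf{P/poly}$.
\end{proposition}
\begin{proof}
By \cite{BES80}, there is a polynomial-time algorithm which, for all but a fraction $o(1)$ of the graphs $R$ of order $N$, correctly decides whether any given graph is isomorphic to $R$. At most $N!\,2^{N+1}=o(2^{N(N-1)/2})$ graphs of order $N$ are isomorphic to a graph of complexity at most $N$. So for large $N$ the algorithm works for some graph $R_N$ all of whose copies have complexity greater than $N$.

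Consider the property of being isomorphic to one of the $R_N$. Given $C$, reject if $|C|\leq N$. Otherwise write down the adjacency matrix and compare the graph with $R_N$. The graphs $R_N$ with $N<|C|$ are given as advice.
\end{proof}

The question is whether a feasible property can separate \emph{compressible} structures. The answer depends on the signature.

\begin{definition}
A signature is \defin{tame} if it has no function symbol, or if it has exactly one and this symbol is unary.
\end{definition}

We start with the signatures that are not tame. The proof uses an infinite sequence of tests, of which a short description allows one to skip all but the first few. This is the mechanism behind the examples of Friedberg \cite{Friedberg58} and the anticomplex sets of \cite{Hoyrup15}.

\begin{proposition}\label{prop_wild}
In every signature that is not tame, there is a non-uniformly feasible property that separates two structures of order $2^n$ and complexity $n^{O(1)}$, for each $n\geq2$. The property can be chosen feasible if some language in $\mathsf{DTIME}(2^{O(t)})$ requires circuits of size $2^{\Omega(t)}$ at all large input lengths $t$.
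\end{proposition}
\begin{proof}
Assume first that there are two unary functions $f_0,f_1$. The other symbols are ignored. The property is false when $N$ is not a power of $2$, so let $N=2^n$. For an element $x$ and a binary word $v=v_1\ldots v_r$, let $x\cdot v=f_{v_r}(\cdots f_{v_1}(x)\cdots)$. A word $w\in\{0,1\}^n$ is \emph{good} for an element $c$ if $(c\cdot w)\cdot 0^n=c$ and if, for every factorization $w=p\,i\,v$ where $i$ is a bit,
\begin{equation*}
(c\cdot w)\cdot 0^{|p|}=c\cdot(i\,v\,0^{|p|})\neq c\cdot(\bar\imath\,v\,0^{|p|}),\qquad\text{where }\bar\imath=1-i.
\end{equation*}
Two distinct good words can be written $w=p\,i\,v$ and $w'=p'\,\bar\imath\,v$ with $|p|=|p'|$. Then $(c\cdot w)\cdot0^{|p|}\neq(c\cdot w')\cdot 0^{|p|}$, so $c\cdot w\neq c\cdot w'$. Let $\beta(c)$ be the proportion of words that are not good for $c$. We have shown:
\begin{equation}\label{eq_center}
\text{if $\beta(c)\leq 1/4$ then $x\cdot 0^n=c$ for at least $3N/4$ elements $x$.}
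\end{equation}

For each $j\geq j_0=\lceil\log_2n\rceil+4$, fix a list $T_j$ of $2^{O(j)}$ words of length $n$ such that every circuit of size at most $2^j$ accepts the same proportion of $T_j$ and of $\{0,1\}^n$, up to an error $2^{-j}$. There are $2^{O(j2^j)}$ such circuits, so by Hoeffding's inequality a suitable list of length $O(2^{4j})$ exists. Under the hardness assumption of the statement, such lists can be computed in time $2^{O(j)}$ by the theorem of Impagliazzo and Wigderson \cite{IW97}.

Let $\beta_j(c)$ be the proportion of words in $T_j$ that are not good for $c$. Say that $c$ passes test $j$ if
\begin{equation*}
\beta_j(c)\leq 1/4-4\cdot2^{-j}.
\end{equation*}
Let $\Pi(A)=1$ if some element of $A$ passes all the tests $j\geq j_0$. Goodness is preserved by isomorphisms, so $\Pi$ is a property. It holds in the de Bruijn structure $f_i(x_1\ldots x_n)=x_2\ldots x_n i$, where every word is good for $0^n$. It fails when $f_0$ and $f_1$ are the identity, as no word is good. Both structures have complexity $n^{O(1)}$.

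Given a description $C$, compute $J\geq j_0$ with $2^J=|C|^{O(1)}$ such that, for each $c$, the conditions ``$w$ is good for $c$'' and ``$x\cdot0^n=c$'' are computed by circuits of size at most $2^J$. If $c$ passes test $J$ then $\beta(c)\leq1/4-3\cdot 2^{-J}$, so for every $j>J$,
\begin{equation*}
\beta_j(c)\leq 1/4-3\cdot2^{-J}+2^{-j}\leq 1/4-5\cdot2^{-j}.
\end{equation*}
Hence $c$ passes all the later tests. Moreover, by \eqref{eq_center} and the choice of $T_J$, one has $c=x\cdot0^n$ for some $x\in T_J$. So $\Pi(A)=1$ if and only if $x\cdot 0^n$ passes the tests $j_0,\ldots,J$ for some $x\in T_J$. This can be checked in polynomial time given the lists $T_{j_0},\ldots,T_J$.

Assume now that there is a function $g$ of arity at least $2$, and write $g(x,y)$ for $g(x,y,\ldots,y)$. Apply $\Pi$ to the functions
\begin{equation*}
f_0(x)=g(x,h(x)),\qquad f_1(x)=g(x,h(h(x))),\qquad\text{where }h(x)=g(x,x).
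\end{equation*}
For $N\geq4$ any pair $(f_0,f_1)$ is obtained in this way, with a polynomial increase in complexity. Indeed, computing modulo $N$, let $g(x,x)=x+1$, $g(x,x+1)=f_0(x)$, $g(x,x+2)=f_1(x)$, and $g=0$ elsewhere.
\end{proof}

We turn to tame signatures. We denote the unary function by $f$, and take $f$ to be the identity if there is no function symbol.

\begin{definition}
For $S\subseteq[N]$, the structure $A-S$ has the same universe as $A$. Its relations are those of $A$ without the tuples that meet $S$. Its function maps $x$ to $x$ if $x\in S$ or $f(x)\in S$, and to $f(x)$ otherwise. A set $U$ is a \defin{source} of $A$ if $f(x)\in U$ implies $x\in U$.
\end{definition}

One has $(A-S)-T=A-(S\cup T)$. The structure $A-[N]$ is the \emph{blank} structure $O_N$, whose relations are empty and whose function is the identity. A description of $A-S$ can be computed in polynomial time from a description of $A$ and a circuit for $S$.

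The next proposition is the heart of the argument. We would like to move a source $U$ to a place that is named by the solution of $\varphi$. This overwrites whatever was there, with an unknown effect on the property. So we erase the same place in a second structure, in which $U$ is not moved.

\begin{proposition}\label{prop_swap}
Let $X$ be a structure of order $N$ in a tame signature, $U$ a source of $X$ with $\ell\geq1$ elements, and $\varphi$ a circuit with $k$ inputs, where $(2^k+1)\ell\leq N$. From $\varphi$, the list $U$ and a description of $X$, one can compute in polynomial time descriptions of two structures $X_\varphi$ and $Y_\varphi$ such that:
\begin{enumerate}[(a)]
\item if $\varphi$ has no solution then $X_\varphi=X$ and $Y_\varphi=X-U$,
\item if $\varphi$ has exactly one solution then $X_\varphi$ and $Y_\varphi$ are isomorphic,
\item if $\varphi$ has a solution and the signature is relational, then some permutation of $[N]$ maps each relation of $X_\varphi$ into the corresponding relation of $Y_\varphi$.
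\end{enumerate}
\end{proposition}
\begin{proof}
Write $U=\{u_0,\ldots,u_{\ell-1}\}$. For $z\in[2^k]$ and $i<\ell$, let $w_{z,i}$ be the element number $z\ell+i$ of $[N]\setminus U$, counting from $0$. Let
\begin{equation*}
S=\{w_{z,i}:\varphi(z)=1,\ i<\ell\}\qquad\text{and}\qquad X_\varphi=X-S,
\end{equation*}
and let $f'$ be the function of $X_\varphi$. Define $\pi$ on $[N]\setminus U$ by $\pi(w_{z,i})=u_i$ for $w_{z,i}\in S$, and $\pi(y)=y$ for $y\notin S$. A tuple belongs to a relation of $Y_\varphi$ if it avoids $U$ and its image under $\pi$ belongs to the same relation of $X$. The function of $Y_\varphi$ is
\begin{equation*}
g(y)=\begin{cases}
y&\text{if }y\in U,\\
f'(y)&\text{if }y\notin U\cup S,\\
w_{z,j}&\text{if }y=w_{z,i}\in S\text{ and }f'(u_i)=u_j,\\
f'(u_i)&\text{if }y=w_{z,i}\in S\text{ and }f'(u_i)\notin U.
\end{cases}
\end{equation*}
The map $(z,i)\mapsto w_{z,i}$ and its inverse are computable in polynomial time from the list $U$. In the definitions above, a solution $z$ is only used when it can be read from the argument. So circuits for both structures can be built without solving $\varphi$.

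If $\varphi$ has no solution then $S$ is empty and $X_\varphi=X$. As $U$ is a source, $Y_\varphi=X-U$. This is (a).

Let $z$ be a solution, and let $\tau$ be the permutation that exchanges $u_i$ and $w_{z,i}$ for each $i$ and fixes the other elements. If $x\notin S$ then $\tau(x)\notin U$ and $\pi(\tau(x))=x$. So $\tau$ maps each relation of $X_\varphi$ into the corresponding relation of $Y_\varphi$, which gives (c).

Assume that $z$ is the only solution. Then $\tau(S)=U$, so a tuple avoids $S$ exactly when its image avoids $U$. Hence $\tau$ maps each relation of $X_\varphi$ onto the corresponding relation of $Y_\varphi$. It remains to check that $g(\tau(x))=\tau(f'(x))$ for all $x$.
\begin{itemize}
\item If $x\in S$ then $f'(x)=x$ and $\tau(x)\in U$, so both sides are $\tau(x)$.
\item If $x\notin U\cup S$ then $f'(x)\notin S$ by definition of $f'$, and $f'(x)\notin U$ because $U$ is a source. Both sides are $f'(x)$.
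\item If $x=u_i$ then $f'(x)\notin S$, and the equality is given by the last two cases in the definition of $g$.\qedhere
\end{itemize}
\end{proof}

We now look for a source whose deletion changes the value of the property. Say that $A$ is \emph{$L$-bounded} if each orbit $\{x,f(x),f^2(x),\ldots\}$ has at most $L$ elements. Relational structures are $1$-bounded.

\begin{proposition}\label{prop_peel}
Let $C$ describe an $L$-bounded structure $A$ of order $N$ in a tame signature, with $\Pi(A)\neq\Pi(O_N)$. Given $C$, $L$ and an oracle for $\Pi$, one can compute in time $(L|C|)^{O(1)}$ a description of a structure $X$ of order $N$ and a source $U$ of $X$ such that $1\leq|U|\leq L$ and $\Pi(X)\neq\Pi(X-U)$.
\end{proposition}
\begin{proof}
Let $d(x)<L$ be the least $d$ such that $f^d(x)$ is periodic. Let $r(x)$ be the least element of the cycle of $x$ if $x$ is periodic, and $r(x)=x$ otherwise. The rank of $x$ is
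\begin{equation*}
\rho(x)=(L-1-d(x))N+r(x)\in[LN].
\end{equation*}
It is computable in time $(L|C|)^{O(1)}$ and satisfies $\rho(f(x))\geq\rho(x)$. Each non-empty level set of $\rho$ is a single non-periodic element or a cycle.

Let $A_t=A-\{x:\rho(x)<t\}$, so that $A_0=A$ and $A_{LN}=O_N$. By binary search, find $t$ such that $\Pi(A_t)\neq\Pi(A_{t+1})$. Take $X=A_t$ and $U=\rho^{-1}(t)$. Then $X-U=A_{t+1}$, so $U$ is non-empty. It is the element $t\bmod N$ or its cycle, hence it can be listed and has at most $L$ elements.

In $X$, an element of rank less than $t$ is fixed, and an element of rank greater than $t$ is mapped to an element of rank greater than $t$. So $U$ is a source of $X$.
\end{proof}

Say that a procedure \emph{detects unique solutions} if it rejects the circuits that have no solution and accepts those that have exactly one. We use the theorem of Valiant and Vazirani \cite{VV86} in the following form. A randomized polynomial-time algorithm turns a circuit $\varphi$ with $k$ inputs into a circuit $\varphi'$ with the same inputs, such that every solution of $\varphi'$ is a solution of $\varphi$. If $\varphi$ is satisfiable then $\varphi'$ has exactly one solution with probability $\Omega(1/k)$.

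\begin{definition}
A property $\Pi$ is \defin{non-trivial} if some polynomial-time algorithm, on input $1^k$, outputs descriptions of two structures $A,B$ of the same order $N>2^k$ such that $\Pi(A)\neq\Pi(B)$. A property of relational structures is \defin{monotone} if adding tuples to the relations never decreases it, or never increases it.
\end{definition}

The two structures must have the same order, as the parity of $N$ is easy to decide. They must have short descriptions because of Proposition \ref{prop_random}. We obtain the following answer to the question of Galperin and Wigderson.

\begin{theorem}\label{thm_hard}
Let $\Pi$ be a non-trivial property of graphs, or of structures in a relational signature. Unique solutions can be detected in deterministic polynomial time with oracle $\Pi$, and $\NP\subseteq\mathsf{RP}^\Pi$. If $\Pi$ is monotone then $\NP\subseteq\mathsf{P}^\Pi$.
\end{theorem}
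\begin{proof}
Let $\varphi$ have $k$ inputs. Compute $A$ and $B$ of order $N>2^k$ with $\Pi(A)\neq\Pi(B)$. One of them is separated from $O_N$ by $\Pi$. Proposition \ref{prop_peel} with $L=1$ gives a structure $X$ and a singleton $U$ such that $\Pi(X)\neq\Pi(X-U)$. Compute $X_\varphi$ and $Y_\varphi$ by Proposition \ref{prop_swap}, and reject exactly when
\begin{equation}\label{eq_test}
\Pi(X_\varphi)=\Pi(X)\qquad\text{and}\qquad\Pi(Y_\varphi)=\Pi(X-U).
\end{equation}
If $\varphi$ has no solution then \eqref{eq_test} holds by (a). If it has exactly one then $\Pi(X_\varphi)=\Pi(Y_\varphi)$ by (b), so \eqref{eq_test} fails. Running this test on polynomially many independent circuits $\varphi'$ given by \cite{VV86} decides satisfiability with one-sided error.

Let $\Pi$ be monotone. Replacing it with $1-\Pi$ if needed, assume that adding tuples never decreases it. Then $\Pi(X)=1$ and $\Pi(X-U)=0$. If $\varphi$ has any solution then $\Pi(X_\varphi)\leq\Pi(Y_\varphi)$ by (c), so \eqref{eq_test} fails. The test therefore decides satisfiability.
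\end{proof}

If $A$ and $B$ have descriptions of length $k^{O(1)}$ that cannot be computed efficiently, the same reductions work with polynomial advice. A monotone graph property that is non-constant at every large order is non-trivial, since it separates the empty graph from the complete graph. So every such property is $\NP$-hard, which parallels the query lower bound of Rivest and Vuillemin \cite{RV76}. Removing the randomness for general properties would show that $\NP\subseteq\mathsf{P}^{\oplus\mathsf{P}}$, which is not known: consider the parity of the number of edges.

The argument also applies in the setting of \cite{Hoyrup15}. Let $\Pi$ be an isomorphism-invariant property of primitive recursive graphs on $\N$ that is decidable from primitive recursive indices. Given a Turing machine, perform the construction of Proposition \ref{prop_swap} with $U=\{u\}$, taking $S=\{u+1+t\}$ if the machine halts at time $t$ and $S=\emptyset$ if it does not halt. As the halting problem is undecidable, $\Pi(X)=\Pi(X-\{u\})$ for all $X$ and $u$. Hence $\Pi(A)=\Pi(A-[t])$ for all $A$ and $t$. Now consider the graph that is $A-[t]$ if the machine halts at time $t$, and has no edge otherwise. It is primitive recursive, uniformly in the machine, so $\Pi$ agrees on $A$ and on the edgeless graph. Thus $\Pi$ is constant.

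In the presence of a unary function, the orbits may be too long for Proposition \ref{prop_peel}. The last ingredient is a large family of ways of shortening them.

\begin{proposition}\label{prop_cut}
Let $A$ be a structure of order $N$ in a tame signature, and let $1\leq m\leq n$. There are maps $h_1,\ldots,h_{2n+1}:\{0,1\}^n\to\{0,1\}^m$, affine over $\mathbb{F}_2$, such that $A-Z_j$ is $2^{m+1}$-bounded for every $j\in\{0,1\}^m$, where
\begin{equation*}
Z_j=\{x\in[N]:h_i(x)=j\text{ for some }i\}.
\end{equation*}
\end{proposition}
\begin{proof}
Let $L=2^{m+1}$ and choose the affine maps independently and uniformly at random. Fix $j$ and an element $x$ whose orbit has at least $L$ elements, and let $T=\{x,f(x),\ldots,f^{L-1}(x)\}$. The values of $h_i$ are uniform and pairwise independent. So the number of $y\in T$ with $h_i(y)=j$ has mean $2$ and variance at most $2$, and by Chebyshev's inequality it is zero with probability at most $1/2$. Hence $T$ misses $Z_j$ with probability at most $2^{-2n-1}$. There are at most $2^{2n}$ pairs $(x,j)$, so for some choice of the maps this never happens.

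The orbit of an element in $A-Z_j$ is an initial part of its orbit in $A$, and does not go past the first element of $Z_j$. It therefore has at most $L$ elements.
\end{proof}

Some hardness assumption is needed for a characterization. Indeed, if $\mathsf{P}=\NP$ then having an edge is feasible, and this property is not degenerate. We use the non-uniform version of the exponential time hypothesis \cite{IP01}: there is $\delta>0$ such that for all large $k$, no circuit of size $2^{\delta k}$ decides the satisfiability of 3-CNF formulas in $k$ variables.

\begin{theorem}\label{thm_main}
Assume the non-uniform exponential time hypothesis. The following conditions on a signature are equivalent:
\begin{itemize}
\item the signature is tame,
\item for every non-uniformly feasible property $\Pi$ there is $\epsilon>0$ such that, for all large $N$, $\Pi$ is constant on the structures of order $N$ and complexity at most $N^\epsilon$.
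\end{itemize}
Moreover, a property of graphs or of structures in a tame signature is feasible if and only if it is degenerate.
\end{theorem}
\begin{proof}
If the signature is not tame then the second condition fails by Proposition \ref{prop_wild}.

Let the signature be tame and let $\Pi$ be non-uniformly feasible. Let $N\geq256$, $k=\lfloor\frac12\log_2N\rfloor$ and $1\leq m\leq k/2$, so that $(2^k+1)2^{m+1}\leq N$. Suppose that some structure $A$ of order $N$ satisfies $K(A)\leq s$ and $\Pi(A)\neq\Pi(O_N)$. Note that $s\geq k$. We claim that, for a constant $b\geq1$ depending only on $\Pi$, one of the following holds:
\begin{enumerate}[(1)]
\item satisfiability of 3-CNF formulas in $m$ variables has circuits of size at most $s^b$,
\item satisfiability of 3-CNF formulas in $k$ variables has circuits of size at most $(2^ms)^b$.
\end{enumerate}

Take the maps $h_i$ and the sets $Z_j$ given by Proposition \ref{prop_cut}. Assume first that $\Pi(A-Z_j)\neq\Pi(A)$ for every $j$. Given a circuit $\varphi$ with $m$ inputs, let
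\begin{equation*}
S=\{x\in[N]:\varphi(h_i(x))=1\text{ for some }i\}.
\end{equation*}
If $\varphi$ has no solution then $A-S=A$. If its only solution is $j$ then $A-S=A-Z_j$. So comparing $\Pi(A-S)$ with $\Pi(A)$ detects unique solutions. With the $h_i$ and a description of $A$ as advice, this is done by a circuit of size $(s|\varphi|)^{O(1)}$.

Assume now that $\Pi(A-Z_j)=\Pi(A)$ for some $j$. The structure $A-Z_j$ is $2^{m+1}$-bounded, has complexity $s^{O(1)}$, and is separated from $O_N$ by $\Pi$. Proposition \ref{prop_peel} gives a structure $X$ of complexity $(2^ms)^{O(1)}$ and a source $U$ with $|U|\leq2^{m+1}$ and $\Pi(X)\neq\Pi(X-U)$. By Proposition \ref{prop_swap}, the test \eqref{eq_test} detects unique solutions of circuits $\varphi$ with $k$ inputs. With $U$ and a description of $X$ as advice, it is performed by a circuit of size $(2^ms|\varphi|)^{O(1)}$.

In both cases we pass from unique solutions to satisfiability as follows. There are $2^{O(v^3)}$ 3-CNF formulas in $v$ variables. Repeating the reduction of \cite{VV86} $O(v^4)$ times makes the error probability small enough for one choice of the random bits to work for all of them. As $v\leq s$, the claim follows.

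Let $\delta\leq1$ be given by the hypothesis, and take
\begin{equation*}
m=\left\lfloor\frac{\delta k}{4b}\right\rfloor\qquad\text{and}\qquad s=\left\lfloor2^{\delta m/(2b)}\right\rfloor.
\end{equation*}
Then $s^b\leq2^{\delta m}$ and $(2^ms)^b\leq2^{\delta k/4+\delta m/2}\leq2^{\delta k}$. For large $N$ both (1) and (2) contradict the hypothesis, so $\Pi(A)=\Pi(O_N)$ whenever $A$ has order $N$ and $K(A)\leq s$. Since $s\geq N^\epsilon$ for $\epsilon=\delta^2/(20b^2)$ and large $N$, the second condition holds.

It remains to prove the last assertion. Degenerate properties are feasible by Proposition \ref{prop_deg}. Conversely, let $\Pi$ be feasible. We have just proved (ii), with $p_N=\Pi(O_N)$. Condition (iii) holds because a description of $O_N$ can be computed in time $(\log N)^{O(1)}$. Condition (i) holds because a description of a structure can be computed from its tables in polynomial time.
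\end{proof}

Together with Proposition \ref{prop_deg}, the theorem shows that under the same assumption the Black-Box Hypothesis holds for graph properties and for all properties in tame signatures. The case of one unary function covers every property of finite dynamical systems that is invariant under conjugacy. In that case our proof relies on exponential hardness, and we do not know whether non-trivial properties are always $\NP$-hard under randomized polynomial-time reductions.

\end{document}
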